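\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide,tabularx,booktabs,xspace,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DC}{\textsc{DDConSeqC}\xspace}
\newcommand{\nDC}{\#\textsc{DDConSeqC}\xspace}
\newcommand{\Ds}{\Delta^{*}}
\newcommand{\problemdef}[3]{%
  \par\medskip\noindent
  \begin{tabularx}{\textwidth}{@{}lX@{}}
    \multicolumn{2}{@{}l}{#1}\\
    \textbf{Input:} & #2\\
    \textbf{Question:} & #3
  \end{tabularx}\par\medskip}

\title{Two Swaps Suffice for Degree Sequence Completion Problems\\
in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bredereck, Froese, Koseler, Millani, Nichterlein, and Niedermeier showed that
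inserting arcs into a digraph so as to meet degree constraints is
fixed-parameter tractable with respect to the maximum degree of the output,
provided that an associated number problem is. They also proved a
corresponding transfer theorem for kernels. Their proof rests on an analysis
of maximum flows. We give a shorter proof that needs no flows and relies on no
earlier result. A small solution is handled by swapping two vertices. A large
one is obtained by inserting arcs without regard to loops or parallel arcs,
and then repairing each defect by swapping the heads of two arcs. Unlike the
flow argument, this repair also works for undirected graphs, where it improves
a known kernel from $O(r^5)$ to $O(r^4)$ vertices.
\end{abstract}

\section{Introduction}

A basic task in network design is to add few arcs to a directed graph
(digraph) so that its degrees take a desired form. One may give each vertex a
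list of admissible degrees, prescribe the entire degree sequence, or ask that
every occurring degree be shared by at least $k$ vertices. Bredereck et
al.~\cite{BFKMNN} treat these three NP-hard problems as special cases of the
following one. Here, the degree of a vertex is the pair formed by its indegree
and its outdegree.

\problemdef{\textsc{Digraph Degree Constraint Sequence Completion} (\DC)}
{A digraph $D=(V,A)$, a budget $s\ge 0$, a list
$\tau(v)\subseteq\{0,\dots,r\}^2$ for each $v\in V$, and a property~$\Pi$ of
degree sequences.}
{Is there a set $F$ of at most $s$ new arcs such that, in $D+F$, every
vertex~$v$ has its degree in $\tau(v)$ and the degree sequence satisfies~$\Pi$?}

Their main theorem concerns the parameter $\Ds$, the largest in- or outdegree
that a solution can produce. It says that, given an algorithm for a purely
numerical version of the problem, tractability for the combined parameter
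$(s,\Ds)$ carries over to $\Ds$ alone. The difficult step is to show that
every numerical solution with more than $2(\Ds)^2$ arcs can be realized in the
given digraph. We show that this step follows from one local exchange.

\subsection{Related Work}

The strategy of solving a number problem first and then realizing its solution
comes from a heuristic of Liu and Terzi~\cite{LT}. Hartung et al.~\cite{HNNS}
and Froese et al.~\cite{FNN} turned it into parameterized algorithms for
undirected graphs, realizing large solutions through $f$-factors. For
digraphs, Bredereck et al.~\cite{BFKMNN} instead build a flow network and
study the residual graph of a maximum flow. They note that neither method
appears to extend to the other setting. We know of no later simplification of
their proof. We keep their overall scheme, and our treatment of small
solutions is a streamlined form of the vertex replacement argument
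in~\cite{BFKMNN,FNN}.

Swapping the ends of two edges is a classical operation; see
Sj\"ostrand~\cite{Sjo} for its history. Janson~\cite{Jan} and
Sj\"ostrand~\cite{Sjo} use it to remove loops and parallel edges from
multigraphs. Our count of the arcs that are unavailable for a swap is a
standard one in McKay's switching method~\cite{McK}. The closest instances we
know are due to Liebenau and Wormald~\cite[Section~2.2]{LW} for digraphs and to
Larkin, McKay, and Tian~\cite{LMT} for graphs with forbidden edges. There the
count serves to estimate edge probabilities for degrees already known to be
realizable. For existence, Liebenau and Wormald~\cite[Section~2.4]{LW} appeal
to a feasibility criterion for integer matrices. Proving existence by an
extremal choice and one swap follows the pattern of the packing theorem of
Sauer and Spencer~\cite{SS}. Thus the swap itself is not new. Our contribution
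is to show that it replaces both the flows and the $f$-factors.

\subsection{Our Results}

Section~\ref{sec:framework} gives a self-contained proof of both transfer
results of~\cite{BFKMNN}, for fixed-parameter tractability and for kernels,
with the original bounds (Theorem~\ref{thm:main}). It also reproves
tractability for small budgets (Theorem~\ref{thm:small}), which supplies one of
the hypotheses. Table~\ref{tab:compare} shows what is saved.

Section~\ref{sec:extensions} contains two additions that the main proof does
not use. We carry the swap over to undirected graphs, and we determine the
exact number of arcs from which on every numerical solution is realizable.

\begin{table}[t]
\centering
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\smallskip
\begin{tabularx}{\textwidth}{lXX}
\toprule
Case & Bredereck et al.~\cite{BFKMNN} & This paper\\
\midrule
Few arcs & degree blocks, overlapping vertex types, separate treatment of
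unsatisfied vertices & one partition and a swap of two vertices
(Lemma~\ref{lem:vertex})\\
\addlinespace
Many arcs & auxiliary network, integral maximum flow, residual graph,
augmenting paths, saturated sets & an arbitrary pairing and a swap of two arc
heads (Lemma~\ref{lem:arc})\\
\bottomrule
\end{tabularx}
\end{table}

\section{Preliminaries}

\paragraph{Notation.}
A \emph{digraph} $D=(V,A)$ has neither loops nor parallel arcs, while a
\emph{multidigraph} may have both. An arc $(u,v)$ has \emph{tail}~$u$ and
\emph{head}~$v$. We write $n:=|V|$ and
$\deg_D(v):=(\deg^-_D(v),\deg^+_D(v))$, and $\Delta_D$ is the largest in- or
outdegree in~$D$. The \emph{degree sequence} of $D$ is the multiset of the
pairs $\deg_D(v)$. Pairs of integers are added and compared componentwise.

A pair $(u,v)$ of vertices is \emph{insertable} if $u\ne v$ and
$(u,v)\notin A$. A \emph{solution} of a \DC instance is a set $F$ of insertable
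pairs as required in the problem definition. Since $|F|\le n^2$, we assume
$s\le n^2$ throughout.

\paragraph{Parameterized Algorithmics.}
A problem is \emph{fixed-parameter tractable} (fpt) with respect to a
parameter~$k$ if each instance $I$ can be decided in $f(k)\cdot|I|^{O(1)}$
time. A \emph{kernel} is an equivalent instance, computed in polynomial time,
whose size is bounded by a function of~$k$. As usual, such bounding functions
are nondecreasing.

Like the algorithms in~\cite{BFKMNN}, ours use the value of the
parameter~$\Ds$. We regard it as an integer given with the instance such that
$\Delta_{D+F}\le\Ds$ for every solution~$F$. It may be the exact maximum or any
upper bound, for example~$r$.

\section{The Framework}\label{sec:framework}

We first solve instances with a small budget. We then use the number problem
to reduce every instance to one with $s\le 2(\Ds)^2$.

\subsection{Few arcs: swapping two vertices}

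Call two vertices $v$ and $w$ \emph{twins} if $\deg_D(v)=\deg_D(w)$ and they
accept the same increments, that is,
\[
\deg_D(v)+t\in\tau(v)\iff\deg_D(w)+t\in\tau(w)
\qquad\text{for all }t\in\{0,\dots,s\}^2 .
\]
This is an equivalence relation with at most $(\Delta_D+1)^2\,2^{(s+1)^2}$
classes. Let $\alpha:=2s(2\Delta_D+1)$. In each class, \emph{mark} $\alpha$
arbitrary vertices, or all vertices if there are fewer.

\begin{lemma}\label{lem:vertex}
Every yes-instance has a solution whose arcs have only marked endpoints.
\end{lemma}

\begin{proof}
Take a solution $F$ with the fewest unmarked endpoints, and suppose that $v$ is
one of them. The endpoints of $F$, together with their in- and outneighbors
in~$D$, form a set $Z$ of at most $\alpha$ vertices. The unmarked vertex $v$
lies in $Z$ and has $\alpha$ marked twins, so one of these twins, say $w$, lies
outside~$Z$.

Replace $v$ by $w$ in all arcs of~$F$. The resulting pairs are distinct and
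insertable because $w\notin Z$. The twins $v$ and $w$ exchange their
increments, and no other degree changes. Hence the degree sequence is unchanged
and all lists are still respected. This is a solution with fewer unmarked
endpoints, a contradiction.
\end{proof}

\begin{theorem}\label{thm:small}
If deciding $\Pi$ is fpt with respect to the largest entry of the sequence,
then \DC is fpt with respect to $(s,\Delta_D)$.
\end{theorem}

\begin{proof}
The marking takes polynomial time, and the number of marked vertices is bounded
in terms of $s$ and~$\Delta_D$. By Lemma~\ref{lem:vertex}, it suffices to try
all sets of at most $s$ insertable pairs of marked vertices. Each trial checks
the lists and tests $\Pi$ on a sequence with entries at most $\Delta_D+s$.
\end{proof}

\subsection{Many arcs: swapping two heads}

The number problem of~\cite{BFKMNN} keeps the degrees of $D$ and forgets its
arcs.

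\problemdef{\textsc{Numbers Only} \DC (\nDC)}
{Pairs $\delta_1,\dots,\delta_n$ of nonnegative integers, lists
$\tau(1),\dots,\tau(n)$, a property $\Pi$, and integers $s\ge1$ and
$\xi\ge0$.}
{Are there pairs $\delta_i'\in\tau(i)$ with
$\delta_i\le\delta_i'\le(\xi,\xi)$ and $\sum_i(\delta_i'-\delta_i)=(s,s)$
whose multiset satisfies~$\Pi$?}

\noindent
We have made the bound $\xi$ on the output entries an explicit input. This does
not change the problem, since the bound can be imposed by deleting from the
lists all pairs with an entry above~$\xi$.

The next lemma turns large numerical solutions into sets of arcs. Its proof is
illustrated in Figure~\ref{fig:swap}.

\begin{lemma}\label{lem:arc}
Let $D=(V,A)$ be a digraph, and let $d$ and $x_v,y_v$ for $v\in V$ be
nonnegative integers such that
\begin{equation}\label{eq:demands}
\deg_D(v)+(x_v,y_v)\le(d,d)\ \text{ for all }v\in V
\qquad\text{and}\qquad
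\sum_{v\in V}x_v=\sum_{v\in V}y_v=:s .
\end{equation}
If $s>2d^2$, then there is a set $F$ of $s$ insertable pairs with
$\deg_{D+F}(v)=\deg_D(v)+(x_v,y_v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
List $s$ tails, with each vertex $v$ occurring $y_v$ times, and $s$ heads, with
each $v$ occurring $x_v$ times. Any pairing of the tails with the heads adds
$s$ \emph{new} arcs to $D$ and gives a multidigraph $M$ with the required
degrees. Say that $M$ \emph{covers} an ordered pair of distinct vertices if it
contains that pair as an arc. Choose the pairing so that $M$ covers as many
pairs as possible.

Suppose that some new arc $(u,v)$ is a loop or is parallel to another arc. Let
$X$ consist of $u$ and its outneighbors in~$M$, and let $Y$ consist of $v$ and
its inneighbors in~$M$. Because of the loop or the parallel arc, $u$ has at
most $d-1$ outneighbors other than itself. So $|X|\le d$, and likewise
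$|Y|\le d$. Hence at most $d^2$ arcs have their head in $X$, and at most $d^2$
arcs have their tail in~$Y$. As $s>2d^2$, some new arc $(a,b)$ has $a\notin Y$
and $b\notin X$.

Replace $(u,v)$ and $(a,b)$ by $(u,b)$ and $(a,v)$. This is again a pairing.
Removing $(u,v)$ uncovers no pair, and removing $(a,b)$ uncovers at most one.
By the choice of $(a,b)$, neither $(u,b)$ nor $(a,v)$ is a loop or was covered
before, and they are different because $v\in X$ and $b\notin X$. So more pairs
are covered, a contradiction. Thus $M$ is a digraph, and its new arcs form the
desired set~$F$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  vx/.style={draw,circle,inner sep=0pt,minimum size=18pt}]
\node[vx] (u) at (0,1.4) {$u$};
\node[vx] (v) at (2.6,1.4) {$v$};
\node[vx] (a) at (0,0) {$a$};
\node[vx] (b) at (2.6,0) {$b$};
\draw[->] (u) to[bend left=25] (v);
\draw[->,dashed] (u) -- (v);
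\draw[->,dashed] (a) -- (b);
\node at (4.3,0.7) {$\Longrightarrow$};
\node[vx] (u2) at (6,1.4) {$u$};
\node[vx] (v2) at (8.6,1.4) {$v$};
\node[vx] (a2) at (6,0) {$a$};
\node[vx] (b2) at (8.6,0) {$b$};
\draw[->] (u2) to[bend left=25] (v2);
\draw[->,dashed] (u2) -- (b2);
\draw[->,dashed] (a2) -- (v2);
\end{tikzpicture}
\caption{Two new arcs (dashed) swap their heads. All degrees are preserved,
and a parallel arc disappears.}
\label{fig:swap}
\end{figure}

The proof is constructive. Each swap increases the number of covered pairs,
which lies between $|A|$ and $|A|+s$, so at most $s$ swaps turn any pairing
into~$F$. We can now prove the main theorem of~\cite{BFKMNN}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If \nDC is fpt with respect to $\xi$ and \DC is fpt with respect to
$(s,\Ds)$, then \DC is fpt with respect to~$\Ds$.
\item[(b)] Let $p$ and $q$ be polynomials. If \nDC is solvable in $q(n)$ time
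and \DC has a kernel with $g(s,\Ds)$ vertices computable in $p(n)$ time, then
\DC has a kernel with $g(2(\Ds)^2,\Ds)$ vertices, computable in
$O(s\cdot q(n)+p(n))$ time after reading the input.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $s'$ with $2(\Ds)^2<s'\le s$, solve \nDC on the degrees of $D$, with
the given $\tau$ and $\Pi$, with budget $s'$, and with $\xi:=\Ds$.

If some answer is yes, then Lemma~\ref{lem:arc}, applied with $d=\Ds$ to the
increments $\delta_i'-\delta_i$, yields a solution. We accept, or return a
trivial yes-instance in case~(b).

Otherwise no solution $F$ has more than $2(\Ds)^2$ arcs, since the degrees of
$D+F$ would solve the number problem for $s'=|F|$. We may therefore lower the
budget to $\min\{s,2(\Ds)^2\}$ and run the assumed algorithm or kernelization.
In total we make at most $s\le n^2$ calls to the number problem and one further
call, which gives the stated bounds.
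\end{proof}

\begin{corollary}
If \nDC is fpt with respect to $\xi$ and deciding $\Pi$ is fpt with respect to
the largest entry, then \DC is fpt with respect to~$\Ds$.
\end{corollary}

\begin{proof}
Instances with $\Delta_D>\Ds$ have no solution. For all others,
Theorem~\ref{thm:small} provides the second hypothesis of
Theorem~\ref{thm:main}(a).
\end{proof}

The reduction in Theorem~\ref{thm:main} changes nothing but the budget. It
therefore also applies within each special case obtained by restricting $\tau$
or $\Pi$, including the three problems from the introduction. The
problem-specific number algorithms and kernels of~\cite{BFKMNN} can be plugged
in as before.

\section{Extensions}\label{sec:extensions}

\subsection{Undirected Graphs}

An undirected edge can be swapped in either orientation, which halves the
threshold.

\begin{lemma}\label{lem:undirected}
Let $G=(V,E)$ be a simple graph, and let $d$, $s$, and $x_v$ for $v\in V$ be
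nonnegative integers with $\deg_G(v)+x_v\le d$ for all $v$ and
$\sum_v x_v=2s$. If $s>d^2$, then one can add $s$ edges to $G$ so that the
graph stays simple and the degree of each vertex $v$ grows by~$x_v$.
\end{lemma}

\begin{proof}
Take $x_v$ copies of each vertex $v$ and pair up all copies to form $s$ new
edges, where a loop contributes two to the degree. Choose the pairing that
maximizes the number of adjacent pairs of distinct vertices.

Suppose that a new edge $uv$ is a loop or is parallel to another edge. Then the
closed neighborhoods $X$ of $u$ and $Y$ of $v$ have at most $d$ vertices each.
The new edges have $2s>2d^2$ orientations, counting two for each loop. At most
$d^2$ of these end in $X$, and at most $d^2$ start in~$Y$. So some new edge
$ab$ has $a\notin Y$ and $b\notin X$. In particular, $a,b\notin\{u,v\}$.

Replace $uv$ and $ab$ by $ub$ and $av$. Both join distinct vertices that were
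not adjacent. If $ub\ne av$, then we gain two adjacent pairs and lose at most
one. If $ub=av$, then $u=v$ and $a=b$, so we removed two loops, gaining one
pair and losing none. Either case contradicts the choice of the pairing.
\end{proof}

\textsc{Degree Constraint Edge Addition} asks whether adding at most $k$ edges
to a graph $G$ can put the degree of each vertex $v$ into a given list
$\tau(v)\subseteq\{0,\dots,r\}$. Froese et al.~\cite{FNN} prove that it has a
kernel with $O(kr^2)$ vertices, and they deduce a kernel with $O(r^5)$
vertices.

\begin{corollary}
\textsc{Degree Constraint Edge Addition} has a kernel with $O(r^4)$ vertices.
\end{corollary}

\begin{proof}
We may assume $r<n$. Processing the vertices one at a time, compute in
polynomial time all totals $\sum_v x_v\le nr$ that are attainable with
$x_v\ge0$ and $\deg_G(v)+x_v\in\tau(v)$. If some total equals $2s$ with
$r^2<s\le k$, then we have a yes-instance by Lemma~\ref{lem:undirected}.
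Otherwise, lower $k$ to $\min\{k,r^2\}$ and apply the $O(kr^2)$-vertex kernel.
\end{proof}

\subsection{The Exact Threshold}

The bound $s>2d^2$ in Lemma~\ref{lem:arc} is the one used in~\cite{BFKMNN}. If
one is willing to invoke the max-flow min-cut theorem, then counting across a
cut of their network gives the best possible bound. For digraphs $D$ without
arcs, the sufficiency part below is due to Burstein and
Rubin~\cite[Theorem~4]{BR}.

\begin{proposition}\label{prop:sharp}
Under the assumptions~\eqref{eq:demands}, the set $F$ of Lemma~\ref{lem:arc}
exists whenever $s\ge d(d+1)$, and it can be found in $O(n^3)$ time. For every
$d\ge1$, it may fail to exist when $s=d(d+1)-1$.
\end{proposition}

\begin{proof}
For each vertex $v$, create a node $v^+$ with an arc of capacity $y_v$ from a
source, and a node $v^-$ with an arc of capacity $x_v$ to a sink. For each
insertable pair $(u,v)$, add an arc $(u^+,v^-)$ of capacity one. An integral
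flow of value $s$ gives~$F$. With integer capacities, an integral maximum flow
can be found in $O(n^3)$ time, and its value is the minimum capacity of a
cut~\cite{AMO}.

Given a cut, let $S$ contain the vertices $u$ with $u^+$ on the source side,
and let $T$ contain the vertices $v$ with $v^-$ on the sink side. Write
$y(S):=\sum_{u\in S}y_u$ and $x(T):=\sum_{v\in T}x_v$, and let $e$ be the
number of insertable pairs in $S\times T$. The cut has capacity
$2s-y(S)-x(T)+e$, so we must show that $y(S)-e+x(T)\le s$.

Reversing all arcs of $D$ exchanges the roles of $(S,y)$ and $(T,x)$, so assume
$|S|\le|T|=:k$. Each $u\in S$ is the tail of at least
$k-1-\deg^+_D(u)\ge k-1-d+y_u$ insertable pairs with head in~$T$. Hence
$y(S)-e\le|S|(d+1-k)$. If $k>d$, then this is at most zero, and $x(T)\le s$
finishes the argument. If $k\le d$, then
\[
y(S)-e+x(T)\le k(d+1-k)+kd=d(d+1)-(d-k)(d+1-k)\le s .
\]

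For the last claim, let $D$ have no arcs. Give $d$ vertices the increment
$(d,d)$ and $d-1$ further vertices the increment $(1,1)$, so that
$s=d(d+1)-1$. Each of the first $d$ vertices must send an arc to the second
group, which can receive only $d-1$ arcs.
\end{proof}

By Proposition~\ref{prop:sharp}, the quantity $2(\Ds)^2$ in
Theorem~\ref{thm:main} can be replaced by $\Ds(\Ds+1)$.

\section{Conclusion}

The framework of Bredereck et al.\ follows from two elementary exchanges, one
of vertices and one of arc heads. The second works for directed and undirected
graphs alike, so the two settings need no separate realization tools. By
Proposition~\ref{prop:sharp}, the quadratic threshold cannot be avoided if all
large numerical solutions are to be realized. Reducing the budget below
quadratic order would therefore require choosing among the numerical
solutions, and it would be interesting to know for which properties $\Pi$ this
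can be done efficiently.

\begin{thebibliography}{99}

\bibitem{AMO}
R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin.
\emph{Network Flows: Theory, Algorithms, and Applications}.
Prentice Hall, 1993.

\bibitem{BFKMNN}
R.~Bredereck, V.~Froese, M.~Koseler, M.~G. Millani, A.~Nichterlein, and
R.~Niedermeier.
A parameterized algorithmics framework for degree sequence completion problems
in directed graphs.
In \emph{Proc.\ IPEC 2016}, LIPIcs 63, pages 10:1--10:14, 2017.
Full version: arXiv:1604.06302.

\bibitem{BR}
D.~Burstein and J.~Rubin.
Sufficient conditions for graphicality of bidegree sequences.
\emph{SIAM Journal on Discrete Mathematics}, 31, 2017. arXiv:1511.02411.

\bibitem{FNN}
V.~Froese, A.~Nichterlein, and R.~Niedermeier.
Win-win kernelization for degree sequence completion problems.
\emph{Journal of Computer and System Sciences}, 82, 2016. arXiv:1404.5432.

\bibitem{HNNS}
S.~Hartung, A.~Nichterlein, R.~Niedermeier, and O.~Such\'y.
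A refined complexity analysis of degree anonymization in graphs.
\emph{Information and Computation}, 243:249--262, 2015.

\bibitem{Jan}
S.~Janson.
Random graphs with given vertex degrees and switchings.
\emph{Random Structures \& Algorithms}, 57, 2020.

\bibitem{LMT}
J.~Larkin, B.~D. McKay, and F.~Tian.
Subgraphs in random graphs with specified degrees and forbidden edges.
arXiv:2510.24276, 2025.

\bibitem{LW}
A.~Liebenau and N.~Wormald.
Asymptotic enumeration of digraphs and bipartite graphs by degree sequence.
\emph{Random Structures \& Algorithms}, 62, 2023. arXiv:2006.15797.

\bibitem{LT}
K.~Liu and E.~Terzi.
Towards identity anonymization on graphs.
In \emph{Proc.\ ACM SIGMOD 2008}, pages 93--106, 2008.

\bibitem{McK}
B.~D. McKay.
Subgraphs of random graphs with specified degrees.
\emph{Congressus Numerantium}, 33:213--223, 1981.

\bibitem{SS}
N.~Sauer and J.~Spencer.
Edge disjoint placement of graphs.
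\emph{Journal of Combinatorial Theory, Series B}, 25:295--302, 1978.

\bibitem{Sjo}
J.~Sj\"ostrand.
Making multigraphs simple by a sequence of double edge swaps.
arXiv:1904.06999, 2019.

\end{thebibliography}

\end{document}
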